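\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\wt}{\widetilde}
\nc{\wh}{\widehat}
\nc{\ol}{\overline}
\nc{\BC}{\mathbb C}\nc{\BQ}{\mathbb Q}\nc{\BZ}{\mathbb Z}\nc{\BL}{\mathbb L}
\nc{\CE}{\mathcal E}\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}\nc{\CK}{\mathcal K}
\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}\nc{\CR}{\mathcal R}
\nc{\CV}{\mathcal V}\nc{\CY}{\mathcal Y}
\nc{\bC}{\mathbf C}\nc{\bD}{\mathbf D}\nc{\sP}{\mathsf P}
\nc{\fh}{\mathfrak h}\nc{\fl}{\mathfrak l}\nc{\fm}{\mathfrak m}
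\nc{\fn}{\mathfrak n}\nc{\fp}{\mathfrak p}
\nc{\Bun}{\on{Bun}}\nc{\LS}{\on{LocSys}}\nc{\Dmod}{\on{D-mod}}
\nc{\QCoh}{\on{QCoh}}\nc{\IndCoh}{\on{IndCoh}}
\nc{\Eis}{\on{Eis}}\nc{\CT}{\on{CT}}\nc{\Hom}{\on{Hom}}\nc{\End}{\on{End}}
\nc{\CHom}{\mathcal{H}om}\nc{\uHom}{\underline{\on{Hom}}}\nc{\uEnd}{\underline{\on{End}}}
\nc{\Spec}{\on{Spec}}\nc{\Pic}{\on{Pic}}\nc{\Cl}{\on{Cl}}\nc{\supp}{\on{supp}}
\nc{\cusp}{\mathrm{cusp}}\nc{\co}{\mathrm{co}}\nc{\irr}{\mathrm{irr}}
\nc{\red}{\mathrm{red}}\nc{\good}{\mathrm{good}}

\begin{document}

\title{Recovering a curve and a group from cuspidal D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group and $X$ a curve of genus $g\geq 2$. We prove that the DG category of D-modules on $\Bun_G$, with no additional structure, determines $X$ and $G$. So does its cuspidal subcategory. We also compute, for every reductive $G$, the left orthogonal of the subcategory generated by $*$-Eisenstein series. As Drinfeld and Gaitsgory conjectured, it is smaller than the cuspidal subcategory when $g\geq 2$ and $G$ is not a torus.
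\end{abstract}

\maketitle

\section*{Introduction}

\ssec{Conventions}
The ground field is $\BC$. Transcendental methods are used only to prove assertions about varieties and stacks of finite type. By the Lefschetz principle, the results therefore hold over any algebraically closed field of characteristic $0$.

Curves denoted by $X$ or $X'$ are smooth, projective and connected, and $g$ is the genus of $X$. Reductive groups denoted by $G$ or $G'$ are connected. A variety is reduced, but may be disconnected.

DG categories are cocomplete, and equivalences between them are $\BC$-linear. We write $\CHom$ for the complex of morphisms and $\Hom$ for its $H^0$. Orthogonals are taken with respect to $\CHom$. The subcategory \emph{generated} by some objects is the smallest full DG subcategory that contains them and is closed under colimits.

\ssec{Posing the problem}

\sssec{}
Put $\bD=\Dmod(\Bun_G)$, where $\Bun_G$ is the stack of $G$-bundles on $X$. For a parabolic with Levi quotient $M$ and a component $\Bun_M^\mu$, Drinfeld and Gaitsgory \cite{DG} consider the adjoint pairs $(\Eis^\mu_!,\CT^\mu_*)$ and $(\CT^\mu_!,\Eis^\mu_*)$. They prove that $\CT^\mu_!$ is the functor $\CT^\mu_*$ for the opposite parabolic. Consequently both constant term functors define the same cuspidal subcategory $\bD_\cusp\subset\bD$.

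Let $\bD_{\Eis,!}$ and $\bD_{\Eis,*}$ be generated by the images of the functors $\Eis^\mu_!$ and $\Eis^\mu_*$, respectively, for proper parabolics. Then $\bD_\cusp=(\bD_{\Eis,!})^\perp$, and
\begin{equation}\label{e:incl}
{}^\perp(\bD_{\Eis,*})\subset \bD_\cusp .
\end{equation}

\sssec{}
Classically, cusp forms split off from Eisenstein series. Moreover, once the Hecke operators are forgotten, the space of cusp forms retains only its dimension. We ask what becomes of these two facts in the geometric theory.

\begin{quest}\label{q:1}
Is \eqref{e:incl} an equality? If not, what is its left-hand side?
\end{quest}

\begin{quest}\label{q:2}
What do the bare DG categories $\bD$ and $\bD_\cusp$ remember about $X$, $G$ and the spectral decomposition?
\end{quest}

In \cite[Sect.~1.4.4]{DG} it is conjectured that \eqref{e:incl} is strict for $g\geq2$.

\sssec{}
There are reasons to expect the answer to Question~\ref{q:2} to be ``very little''. D-modules depend only on the de Rham prestack, so $\bD$ does not change under an infinitesimal deformation of $X$. The Betti version of $\bD$ is locally constant over the moduli of curves \cite{FK}. At irrational level, the quantum Langlands equivalence \cite{OAI} identifies categories of twisted D-modules for $G$ and for its dual group.

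\ssec{Statement of the results}

\sssec{}
Our main result is that these categories remember everything about the pair $(X,G)$. A prime indicates an object attached to a second pair $(X',G')$.

\begin{thm}\label{t:main}
Let $G$ and $G'$ be almost simple, and let $X$ and $X'$ have genus $\geq2$. The following are equivalent:
\begin{enumerate}
\item[(i)] the DG categories $\bD$ and $\bD'$ are equivalent;
\item[(ii)] the DG categories $\bD_\cusp$ and $\bD'_\cusp$ are equivalent;
\item[(iii)] $X\simeq X'$ and $G\simeq G'$.
\end{enumerate}
Moreover, every equivalence $\bD\to\bD'$ takes $\bD_\cusp$ onto $\bD'_\cusp$, and $\bD_{\Eis,!}$ onto $\bD'_{\Eis,!}$.
\end{thm}

No compatibility with Hecke functors, t-structures or tensor products is assumed. In fact we reconstruct from either category the moduli space $\CM$ of local systems for the dual group, as an algebraic variety, together with the supports of compact objects in it (Theorem~\ref{t:spectral}). In particular, the cuspidal category determines the locus of \emph{reducible} local systems, which parametrizes Eisenstein series.

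\sssec{}
The geometric half of the proof is a Torelli theorem for $\CM$. Let $\CM^0(X,H)$ be the component of the trivial connection in the moduli space of $H$-bundles with connection on $X$.

\begin{thm}\label{t:torelli}
Let $H$ and $H'$ be almost simple, and let $X$ and $X'$ have genus $\geq 2$. Suppose that $\CM^0(X,H)\simeq\CM^0(X',H')$ as algebraic varieties. Then $X\simeq X'$. Furthermore, either $H\simeq H'$, or the two groups are $Sp_{2r}$ and $SO_{2r+1}$ for some $r$.
\end{thm}

\sssec{}
Here is the answer to Question~\ref{q:1}. It contains the conjecture of \cite{DG}.

\begin{thm}\label{t:orth}
Let $G$ be reductive and $g$ arbitrary.
\begin{enumerate}
\item[(a)] We have ${}^\perp(\bD_{\Eis,*})={}^\perp(\bD_{\Eis,!})$. This category is generated by the cuspidal objects that are compact in $\bD$.
\item[(b)] The inclusion \eqref{e:incl} is an equality if and only if $g\leq1$ or $G$ is a torus.
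\end{enumerate}
\end{thm}

\ssec{Relation to earlier work}

\sssec{}
Theorems~\ref{t:main} and \ref{t:orth} rest on the geometric Langlands equivalence \cite{GLC3,GLC5}, which we use as a black box. The comparison of the two Eisenstein subcategories is deduced from results of \cite{Ga}. The inclusion $\bD_{\Eis,*}\subset\bD_{\Eis,!}$ is known; see \cite{Lin}.

\sssec{}
Theorem~\ref{t:main} is modeled on the reconstruction theorem of Bondal and Orlov \cite{BO}, whose extension to non-proper varieties is studied in \cite{Fav}. We follow their order: points, then topology, then functions. Our point objects are different, because the space in question is a singular stack with infinite stabilizers.

For $H=SL_r$, the recovery of $X$ in Theorem~\ref{t:torelli} is due to Biswas and Mu\~noz \cite{BM}, under the assumptions that $g\geq3$, and $r\geq3$ if $g=3$. For general groups and $g\geq 3$, Torelli theorems for Higgs and Deligne--Hitchin moduli spaces are proved in \cite{BGH}. Our argument depends on the theorem of Herbig, Schwarz and Seaton \cite{HSS} on singularities of representation varieties. Detecting non-factorial points of a moduli space by characters of stabilizers is an idea of Dr\'ezet \cite{Dr}.

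\sssec{}
We do not classify the equivalences in Theorem~\ref{t:main}. In particular, we do not prove that they intertwine the Hecke functors up to the evident symmetries. Nor do we treat level structures or non-integral twistings.

\ssec{Method of proof}

\sssec{}
The variety $\CM$ is analytically isomorphic to an affine variety, so it contains no complete curve. Hence a compact object has finite-dimensional Homs from all compact objects exactly when its support is finite. The blocks of such objects give the points of $\CM$, and endomorphisms of the identity functor give its functions. From $\bD_\cusp$ we obtain only the irreducible locus, but Hartogs' theorem restores the rest.

\sssec{}
The analytic space underlying $\CM$ does not depend on $X$, so one needs an algebraic subvariety that does. We use the local systems that reduce to a maximal torus, i.e., the parameters of Borel Eisenstein series. Apart from one small case, their locus is singled out by the divisor class groups of the completed local rings of $\CM$. Its normalization yields the Jacobian of $X$, the Weyl group and the cocharacter lattice. The principal polarization is cut out by $H^2(\CM,\BQ)$.

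\ssec{Organization of the article}
Sect.~\ref{s:spec} collects what we need about the spectral side. Theorem~\ref{t:orth} is proved in Sect.~\ref{s:orth}. In Sect.~\ref{s:base} we recover a variety from a category lying over it. Sect.~\ref{s:class} computes the local class groups of $\CM$, and Sect.~\ref{s:torelli} proves Theorems~\ref{t:torelli} and \ref{t:main}. Appendix~\ref{s:codim} contains two dimension estimates.

\section{The spectral side}\label{s:spec}

\ssec{The Langlands equivalence}

\sssec{}
Let $H$ be the Langlands dual of $G$, and let $\LS$ be the derived stack of $H$-bundles with connection on $X$. A local system is \emph{irreducible} if it has no reduction to a proper parabolic. Such local systems form an open substack $j:\LS^\irr\hookrightarrow\LS$.

Put $\bC=\IndCoh_{\on{Nilp}}(\LS)$. We use the following properties from \cite{AG}. The category $\bC$ is compactly generated. Its compact objects form a full subcategory of the bounded derived category of coherent sheaves, containing the perfect complexes. There is an action of $\QCoh(\LS)$ on $\bC$, and a continuous, fully faithful, $\QCoh(\LS)$-linear functor
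$$\Xi:\QCoh(\LS)\to\bC,$$
which becomes an equivalence over $\LS^\irr$. Let $\bC_\red\subset \bC$ consist of the objects that vanish on $\LS^\irr$.

\begin{thm}[{\cite{GLC3,GLC5}, \cite[Sect.~13.3]{AG}}]\label{t:GLC}
There is an equivalence $\BL:\bD\to\bC$ that takes $\bD_{\Eis,!}$ onto $\bC_\red$.
\end{thm}

Here a square root of the canonical bundle of $X$ is chosen, so as to identify half-twisted D-modules with ordinary ones. Passing to right orthogonals, we see that $\BL$ identifies $\bD_\cusp$ with $\QCoh(\LS^\irr)$, embedded in $\bC$ by $\Xi\circ j_*$.

\ssec{The moduli space}\label{ss:moduli}
In this subsection, and from Sect.~\ref{ss:apply} on, $G$ is almost simple and $g\geq2$.

\sssec{}
Let $Z$ be the center of $H$, and $Z^\vee$ its group of characters. Let $T\subset H$ be a maximal torus, $\Lambda$ its cocharacter lattice, $r$ its rank, and $W$ the Weyl group. Fix $x\in X$ and put $\pi=\pi_1(X,x)$.

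By \cite[Sect.~9]{Si}, connections framed at $x$ form a scheme $\CR$, which has a quasi-projective good quotient $p:\CR\to\CM$. Thus $p$ is affine and $\CO_\CM=(p_*\CO_\CR)^H$. Monodromy gives compatible analytic isomorphisms
\begin{equation}\label{e:RH}
\CR^{\on{an}}\simeq\Hom(\pi,H)^{\on{an}},\qquad \CM^{\on{an}}\simeq(\Hom(\pi,H)/\!\!/H)^{\on{an}}.
\end{equation}
We use them freely to study local properties. They also show that $\CM$ contains no complete curve.

We call the pair $(X,H)$ \emph{exceptional} if $g=2$ and $r=1$.

\begin{thm}[{\cite[Sect.~7]{HSS}}]\label{t:HSS}
The scheme $\Hom(\pi,H)$ is a complete intersection of pure dimension $(2g-1)\dim H$ with rational singularities, and its quotient has pure dimension $(2g-2)\dim H$. If $(X,H)$ is not exceptional, the singular locus of $\Hom(\pi,H)$ has codimension $\geq4$.
\end{thm}

So $\CR$ and $\CM$ are normal. Since $\CR$ has the expected dimension, $\LS$ is the classical stack $\CR/H$. Note also that $(X,H)$ is exceptional if and only if $\dim\CM=6$.

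\sssec{}
A homomorphism $\pi\to H$ is irreducible if and only if its orbit is closed and its centralizer is finite. It is called \emph{good} if, in addition, the centralizer is $Z$. We obtain open subsets $\CM^\good\subset\CM^\irr\subset\CM$, with smooth preimages $\CR^\good\subset\CR^\irr$. By Luna's slice theorem \cite{Lu}, the map $\CR^\good\to\CM^\good$ is an $H/Z$-torsor, so $\CM^\good$ is smooth. Put $\CM^\red=\CM-\CM^\irr$.

The next lemma is proved in Appendix~\ref{s:codim}.

\begin{lem}\label{l:codim}\hfill
\begin{enumerate}
\item[(a)] The subset $\CM^\red\subset\CM$ has codimension $\geq2$. The subsets $\CM^\irr-\CM^\good$ and $\CR^\irr-\CR^\good$ have codimension $\geq4$.
\item[(b)] If $(X,H)$ is not exceptional, $\CR-\CR^\good$ has codimension $\geq2$.
\end{enumerate}
\end{lem}

\section{The left orthogonal of the Eisenstein series}\label{s:orth}

In this section $G$ is any reductive group and $g$ is arbitrary.

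\ssec{Comparing the two Eisenstein subcategories}

\sssec{}
We recall the following from \cite[Sects.~1--2]{Ga}. There is a category $\bD_\co$ with a continuous functor $\sP:\bD_\co\to\bD$, the naive pseudo-identity. Let $\jmath:U\hookrightarrow\Bun_G$ be an open substack that meets each component in a quasi-compact substack. Then there is a functor $\jmath_{\co,*}:\Dmod(U)\to\bD_\co$, right adjoint to $\jmath^*\circ\sP$, with $\sP\circ\jmath_{\co,*}\simeq\jmath_*$.

There are also functors $\Eis_{\co,*}$, which satisfy $\sP\circ\Eis_{\co,*}\simeq\Eis_*\circ\,\sP$. For proper parabolics, their images generate a subcategory $\bD_{\co,\Eis}$. Its right orthogonal is denoted $\bD_{\co,\cusp}$.

\sssec{}
By \cite[Theorem 2.2.7]{Ga}, the functor $\sP$ restricts to an equivalence $\bD_{\co,\cusp}\to\bD_\cusp$. By \cite[Proposition 2.3.4]{Ga} and \cite[Proposition 1.4.6]{DG}, we can fix $U$ so large that $\bD_{\co,\cusp}$ lies in the image of $\jmath_{\co,*}$, and
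\begin{equation}\label{e:clean}
\jmath_!\jmath^*\CF\simeq\CF\simeq\jmath_*\jmath^*\CF\quad\text{for all }\CF\in\bD_\cusp.
\end{equation}

We have $\bD_{\Eis,!}={}^\perp\bD_\cusp$ and $\bD_{\co,\Eis}={}^\perp\bD_{\co,\cusp}$. By \eqref{e:clean}, whether an object lies in $\bD_{\Eis,!}$ depends only on its restriction to $U$. For $\CG\in\bD_\co$ and $\CK=\jmath_{\co,*}\CK_0\in\bD_{\co,\cusp}$, adjunction gives
$$\CHom(\CG,\CK)\simeq\CHom(\jmath^*\sP\CG,\CK_0)\simeq\CHom(\sP\CG,\sP\CK).$$
Therefore
\begin{equation}\label{e:co}
\CG\in\bD_{\co,\Eis}\iff\sP\CG\in\bD_{\Eis,!}.
\end{equation}

\begin{prop}\label{p:two}
We have ${}^\perp(\bD_{\Eis,*})={}^\perp(\bD_{\Eis,!})$.
\end{prop}

\begin{proof}
Let $\CE\in\Dmod(\Bun_M^\mu)$, for a proper parabolic $P$. The map $\Bun_P^\mu\to\Bun_G$ is quasi-compact. So $\jmath^*\Eis^\mu_*(\CE)$ depends only on the restriction of $\CE$ to a quasi-compact open substack. Replacing $\CE$ by the $*$-extension of this restriction, we see that $\Eis^\mu_*(\CE)$ agrees on $U$ with an object of $\sP(\bD_{\co,\Eis})$. By \eqref{e:co}, it follows that $\bD_{\Eis,*}\subset\bD_{\Eis,!}$. This gives one inclusion.

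Now let $\CF\in{}^\perp(\bD_{\Eis,*})$ and $\CE\in\bD_{\Eis,!}$. The object $\jmath_*\jmath^*\CE=\sP(\jmath_{\co,*}\jmath^*\CE)$ lies in $\bD_{\Eis,!}$. By \eqref{e:co}, it lies in $\sP(\bD_{\co,\Eis})\subset\bD_{\Eis,*}$. The object $\CF$ is cuspidal by \eqref{e:incl}, so \eqref{e:clean} gives
$$\CHom(\CF,\CE)\simeq\CHom(\CF,\jmath_*\jmath^*\CE)=0.\qedhere$$
\end{proof}

\ssec{Proof of Theorem~\ref{t:orth}}

\sssec{}
For $\CF\in\bD_\cusp$, write $\BL(\CF)=\Xi(\wh\CF)$, where $\wh\CF\in j_*\QCoh(\LS^\irr)$. Part (a) of the theorem follows from Proposition~\ref{p:two} and the next statement.

\begin{prop}\label{p:stalk}
For $\CF\in\bD_\cusp$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\CF\in{}^\perp(\bD_{\Eis,*})$;
\item[(2)] for every smooth map $u:\Spec B\to\LS$ and every closed point $y$ with $u(y)$ reducible, the localization $(u^*\wh\CF)_y$ is zero;
\item[(3)] $\CF$ lies in the subcategory generated by the cuspidal objects compact in $\bD$.
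\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Let $E$ be the injective hull of the residue field of $y$ over $H^0(B)$. By Brown representability, there is a $B$-module $I$ with
$$\Hom_B(N,I)=\Hom_{H^0(B)}(H^0(N),E)$$
for all $B$-modules $N$. Taking $N$ to be a shift of $B$, we see that the cohomology of $I$ is supported at $y$. Hence $\Xi(u_*I)\in\bC_\red$. By Proposition~\ref{p:two} and Theorem~\ref{t:GLC},
$$\CHom(u^*\wh\CF,I)=\CHom(\wh\CF,u_*I)=0.$$
Since $E$ is a cogenerator for modules over the local ring at $y$, we get (2).

(2)$\Rightarrow$(3). Let $\CY$ run through the closed substacks of $\LS$ contained in $\LS^\irr$. Each cohomology sheaf of $\wh\CF$ is the union of its coherent subsheaves, and by (2) each of these is supported on some $\CY$. On an affine chart, the cohomological dimension of the local cohomology functors $\Gamma_\CY$ is bounded independently of $\CY$. It follows that $\varinjlim\Gamma_\CY\wh\CF\simeq\wh\CF$. The category of complexes supported on $\CY$ is generated by perfect complexes supported on $\CY$, since $\LS$ is the quotient of a quasi-projective derived scheme by $H$. These perfect complexes correspond to cuspidal objects compact in $\bD$.

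(3)$\Rightarrow$(1). A cuspidal object $\CK$ satisfies $\CHom(\CK,\Eis^\mu_*\CE)=\CHom(\CT^\mu_!\CK,\CE)=0$, by \cite[Theorem 1.2.3]{DG}. If $\CK$ is compact, this vanishing passes to all of $\bD_{\Eis,*}$.
\end{proof}

\sssec{}
If $\LS^\irr$ is closed in $\LS$, condition (2) always holds. Otherwise it fails for $\wh\CF=j_*\CO$, at any reducible point in the closure of $\LS^\irr$. So for part (b) we must decide when $\LS^\irr$ is closed.

If $G$ is a torus, every local system is irreducible. Assume that $G$ is not a torus. For $g=0$ there are no irreducible local systems.

For $g=1$ we may replace $H$ by its adjoint group. An irreducible local system then has $H^0(X,\fh)=H^2(X,\fh)=0$, and hence $H^1(X,\fh)=0$. So there are finitely many irreducible orbits, and each of them is closed.

For $g\geq2$, choose generators $\xi,\eta$ of the Lie algebra $[\fh,\fh]$, and standard generators $a_i,b_i$ of $\pi_1(X)$. Let $\rho_t$ send $a_1$ to $\exp(t\xi)$, $a_2$ to $\exp(t\eta)$, and the other generators to $1$. Suppose that $t\ne0$ is small and that the image of $\rho_t$ lies in a parabolic $P$. Taking logarithms in the adjoint representation, we find that $\xi$ and $\eta$ normalize $\fp$. Hence $P=H$. Thus the trivial local system is a limit of irreducible ones. \qed

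\section{Recovering the base of a category}\label{s:base}

\ssec{The setting}

\sssec{}
Let $S$ be a quasi-projective variety. In this subsection and the next, $\bC$ denotes any compactly generated DG category with an action of $\QCoh(S)$. Define $\uHom(A,B)\in\QCoh(S)$ by
$$\CHom(\CG,\uHom(A,B))=\CHom(\CG\otimes A,B).$$
For compact $A$, the functor $\uHom(A,-)$ is continuous and $\QCoh(S)$-linear. Define $\supp A$ to be the support of the sheaf $H^0(\uEnd(A))$.

For a closed subset $Y\subset S$, choose a perfect complex $K_Y$ with support $Y$. Put $\Gamma_YA=\Gamma_Y\CO_S\otimes A$, and let $\bC_Y$ be the essential image of $\Gamma_Y$. It is generated by the objects $K_Y\otimes A$ with $A$ compact, hence by the compact objects with support in $Y$. For $U=S-Y$, write $\bC(U)=(\bC_Y)^\perp$, and let $A\mapsto A_U$ be the localization functor $\bC\to\bC(U)$.

\begin{defn}\label{d:based}
We say that $\bC$ is \emph{based on $S$} if $S$ is normal and contains no complete curve, and there is a non-empty class $\CV$ of compact objects, closed under finite direct sums, with the following properties.
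\begin{enumerate}
\item[(B1)] For compact $A$ and $B$, the complex $\uHom(A,B)$ is bounded below and has coherent cohomology. It is bounded if $A\in\CV$.
\item[(B2)] For each compact $A$ there is $V\in\CV$ such that $\uHom(V,A)$ has support $\supp A$.
\item[(B3)] For $V\in\CV$, the complex $\uEnd(V)$ is a torsion-free sheaf in degree $0$. Its stalk at each generic point of $S$ is a non-zero central simple algebra.
\end{enumerate}
\end{defn}

\begin{thm}\label{t:base}
Let $\bC$ be based on $S$ and $\bC'$ on $S'$. For every equivalence $\Phi:\bC\to\bC'$ there is an isomorphism $\varphi:S\to S'$ such that $\supp\Phi(A)=\varphi(\supp A)$ for all compact $A$.
\end{thm}

\ssec{Proof of Theorem~\ref{t:base}}

\sssec{Finite objects}
Call a compact object $A$ \emph{finite} if $\Hom(B,A)$ is finite-dimensional for every compact $B$. We claim that this holds exactly when $\supp A$ is finite.

One direction follows from (B1). For the other, suppose that $\supp A$ contains an irreducible closed curve $C$. It is not complete, so it is affine. Choose $V$ as in (B2). The complex
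$$\uHom(K_C\otimes V,A)=K_C^\vee\otimes\uHom(V,A)$$
is bounded and coherent, with support $C$. One of its cohomology sheaves therefore has an infinite-dimensional space of sections, and none has higher cohomology. So $A$ is not finite.

Thus the finite objects generate the orthogonal direct sum $\bigoplus_m\bC_m$, where $m$ runs through the closed points of $S$.

\sssec{Points}
We claim that $\bC_m$ is non-zero and is not an orthogonal sum of two non-zero subcategories. Let $\wh\CO_m$ be the completed local ring. It is a domain, because $S$ is normal. For $V\in\CV$ and compact $A$, property (B1) gives
\begin{equation}\label{e:compl}
\CHom(\Gamma_mV,A)=\CHom(\Gamma_m\CO_S,\uHom(V,A))=\uHom(V,A)_m\otimes\wh\CO_m.
\end{equation}
In particular, the algebra $\End(\Gamma_mV)=\Hom(\Gamma_mV,V)$ is the completion of $\uEnd(V)_m$. By (B3), it is an order in a central simple algebra over the fraction field of $\wh\CO_m$. So it is non-zero, and its only central idempotents are $0$ and $1$.

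Suppose that $\bC_m=\mathbf A\oplus\mathbf B$. Then each $\Gamma_mV$ lies in one of the two summands. Since $\CV$ is closed under direct sums, they all lie in the same one, say $\mathbf A$. If $\mathbf B\neq0$, it contains a non-zero summand $B$ of a compact generator of $\bC_m$. By (B2) and \eqref{e:compl}, we have $\CHom(\Gamma_mV,B)\ne0$ for some $V$. This contradiction proves the claim.

The $\bC_m$ are therefore the indecomposable orthogonal summands of the category generated by finite objects. We obtain a bijection $\varphi$ on closed points with $\Phi(\bC_m)=\bC'_{\varphi(m)}$.

\sssec{Topology}
By (B2) and \eqref{e:compl}, a point $m$ lies in $\supp A$ if and only if $A\notin(\bC_m)^\perp$. Hence $\supp\Phi(A)=\varphi(\supp A)$. Every closed subset $Y$ is the support of a compact object, namely of $K_Y\otimes V$. So $\varphi$ is a homeomorphism, and $\Phi(\bC_Y)=\bC'_{\varphi(Y)}$. It follows that $\Phi$ identifies $\bC(U)$ with $\bC'(\varphi(U))$ for every open $U$.

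\sssec{Functions}
Let $U\subset S$ be open, affine and connected, and let $f'$ be a regular function on $\varphi(U)$. It acts on the identity functor of $\bC'(\varphi(U))$. Let $z$ be the corresponding endomorphism of the identity functor of $\bC(U)$.

Fix $V\in\CV$. Then $z$ acts on $V_U$ by a central element of $\Gamma(U,\uEnd(V))$. By (B3), this element is a rational function on $U$ that is integral over $\CO(U)$. By normality, it is a regular function $f$.

For $m\in U$, put $B=K_m\otimes V$ and consider the non-zero finite-dimensional space $\bigoplus_i\Hom(V_U,B[i])$. Acting through the source, $z$ has the single eigenvalue $f(m)$ on this space. Acting through the target, it has the single eigenvalue $f'(\varphi(m))$, because $\Phi(B)$ is compact and supported at $\varphi(m)$. The two actions agree by naturality. Hence $f'\circ\varphi=f$.

So $\varphi$ is a morphism. By symmetry, so is its inverse. \qed

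\ssec{Application to the automorphic category}\label{ss:apply}

\sssec{}
We return to the setting of Sect.~\ref{ss:moduli}, with $\bC=\IndCoh_{\on{Nilp}}(\LS)$. The group $Z$ acts trivially on $\CR$, so every object of $\bC$ decomposes as $A=\bigoplus_{\chi\in Z^\vee}A_\chi$. Together with pullback from $\CM$, this defines an action of $\QCoh(\wt\CM)$, where
$$\wt\CM=\CM\times Z^\vee.$$
Define $\wt\CM^\irr$ and $\wt\CM^\red$ in the same way.

\begin{prop}\label{p:based}
The category $\bC$ is based on $\wt\CM$, and $\QCoh(\LS^\irr)$ is based on $\wt\CM^\irr$.
\end{prop}

\begin{proof}
The variety $\wt\CM$ is normal and has no complete curves, by Sect.~\ref{ss:moduli}. Let $\CV$ consist of the vector bundles on $\LS$ attached to representations of $H$ in which every $\chi\in Z^\vee$ occurs. For compact $A$ and $B$,
$$\uHom(A,B)|_{\CM\times\{\chi\}}=\big(p_*R\CHom_{\CO_\CR}(A_\chi,B_\chi)\big)^H,$$
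where the inner Hom is the complex of sheaves on $\CR$. Hilbert's finiteness theorem gives (B1).

The direct images under $p$ of the cohomology sheaves of $A$ are generated over $p_*\CO_\CR$ by finitely many isotypic components. A representation containing the corresponding irreducibles satisfies (B2).

Each connected component of $\CR$ is integral and maps onto a component of $\CM$, so $\uEnd(V)$ is torsion-free. Over the dense open subset $\CM^\good\times\{\chi\}$, it is the Azumaya algebra associated with an $H/Z$-torsor and the algebra $\End(V_\chi)$. This gives (B3).

The same argument applies over $\CM^\irr$.
\end{proof}

\begin{lem}\label{l:hartogs}
Every isomorphism $\wt\CM^\irr\to\wt\CM'^{\irr}$ extends to an isomorphism $\wt\CM\to\wt\CM'$.
\end{lem}

\begin{proof}
By \eqref{e:RH}, the analytic space $\wt\CM'$ is closed in some $\BC^N$. The variety $\wt\CM$ is normal, and $\wt\CM^\red$ has codimension $\geq2$. By Hartogs' theorem, the map extends holomorphically to $\wt\CM$. So does its inverse, and we obtain a biholomorphism.

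Its graph is the closure of the graph of the original algebraic map, and is therefore algebraic. Both projections from the graph are bijective birational morphisms to normal varieties. They are isomorphisms by Zariski's main theorem.
\end{proof}

Combining the above with Theorem~\ref{t:GLC}, we obtain:

\begin{thm}\label{t:spectral}
An equivalence $\bD\to\bD'$ induces an isomorphism $\varphi:\wt\CM\to\wt\CM'$ compatible with supports of compact objects. An equivalence $\bD_\cusp\to\bD'_\cusp$ also induces such an isomorphism, which takes $\wt\CM^\irr$ onto $\wt\CM'^{\irr}$ and is compatible with supports there.
\end{thm}

\section{Local class groups and the toral locus}\label{s:class}

\ssec{The class group of a completed local ring}

\sssec{}
For $m\in\CM$, let $\rho:\pi\to H$ be a point of the closed orbit over $m$. Let $S_m\subset H$ be its centralizer, which is reductive and possibly disconnected.

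\begin{prop}\label{p:class}
If $(X,H)$ is not exceptional, the divisor class group $\Cl(\wh\CO_{\CM,m})$ is isomorphic to the character group of $S_m/Z$.
\end{prop}

\begin{proof}
By \eqref{e:RH} we may work with $\Hom(\pi,H)$. Put $\ol S=S_m/Z$ and $\wh\CO=\wh\CO_{\CM,m}$. Let $N$ be an affine Luna slice at $\rho$ for the action of $H/Z$. Then $\wh\CO$ is a completed local ring of $N/\!\!/\ol S$. Put
$$\wh N=N\underset{N/\!\!/\ol S}{\times}\Spec\wh\CO.$$
This is an affine Noetherian $\ol S$-scheme with ring of invariants $\wh\CO$ and with a fixed point $\rho$.

The morphism $\wh N\to N$ is regular. By Theorem~\ref{t:HSS}, the scheme $\wh N$ is thus a local complete intersection, regular in codimension $\leq3$. By Grothendieck's theorem \cite[Exp.~XI, Cor.~3.14]{SGA2}, it is locally factorial.

Let $\wh N^\good\subset\wh N$ and $\wh\CM^\good\subset\Spec\wh\CO$ be the preimages of $\CM^\good$. Their complements have codimension $\geq2$, by Lemma~\ref{l:codim} and flatness. The scheme $\wh\CM^\good$ is regular, and $\wh N^\good$ is an $\ol S$-torsor over it. Therefore
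$$\Cl(\wh\CO)=\Pic(\wh\CM^\good)=\Pic^{\ol S}(\wh N^\good)=\Pic^{\ol S}(\wh N).$$
For the last equality, note that the direct image of an equivariant line bundle on $\wh N^\good$ is reflexive of rank one, hence invertible.

Taking the fiber at $\rho$ gives a surjection from $\Pic^{\ol S}(\wh N)$ to the character group of $\ol S$. A line bundle in its kernel has an invariant section that does not vanish at $\rho$, by reductivity. Again by reductivity, some invariant function equals $1$ at $\rho$ and vanishes on the zero locus of this section. Such a function is a unit of the local ring $\wh\CO$. So the zero locus is empty, and the bundle is trivial.
\end{proof}

\ssec{Two intrinsic subvarieties}

\sssec{}
Let $J$ be the Jacobian of $X$, and $J^\natural$ the moduli space of line bundles with connection. The latter is a torsor over $J$ under a vector space, and $\CO(J^\natural)=\BC$; see \cite{Ro}. Put
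$$J_T=J^\natural\otimes_\BZ\Lambda.$$
This is the moduli space of $T$-bundles with connection. Analytically it is $\Hom(\pi,T)\simeq T^{2g}$. Let $\nu:J_T\to\CM$ be the natural $W$-invariant map. We call its image $\CM_T$ the \emph{toral locus}. It lies in $\CM^0$.

\begin{lem}\label{l:normalization}
The map $\nu$ is finite, and $J_T/W$ is the normalization of $\CM_T$.
\end{lem}

\begin{proof}
Evaluation on the generators of $\pi$ gives a holomorphic map $\CM\to(T/W)^{2g}$. Its composition with $\nu$ is the finite map $T^{2g}\to(T/W)^{2g}$. So $\nu$ is proper with finite fibers.

A very general point $\rho\in J_T$ has Zariski dense image in $T$. All points of $J_T$ have closed orbits, so any other point of the fiber of $\nu$ through $\rho$ is conjugate to $\rho$. The conjugating element normalizes $T$. Hence $J_T/W\to\CM_T$ is birational.
\end{proof}

\begin{prop}\label{p:intrinsic}
Let $c(m)$ be the rank of $\Cl(\wh\CO_{\CM,m})$.
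\begin{enumerate}
\item[(a)] Suppose that $(X,H)$ is not exceptional. Then the maximum of $c$ is $r$. The closure of $\{c=r\}$ is $\CM_T$, and the closure of $\{c>0\}$ is $\CM^\red$.
\item[(b)] If $(X,H)$ is exceptional, then $\CM^\red=\CM_T$, and this is the only $4$-dimensional component of the singular locus of $\CM$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Proposition~\ref{p:class}, $c(m)$ is the dimension of the center of $S_m$. So $c(m)\leq r$. If equality holds, then $S_m$ contains a maximal torus. The image of $\rho$ centralizes this torus, so $m\in\CM_T$. Conversely, a homomorphism with dense image in $T$ has centralizer $T$, and such homomorphisms are dense in $J_T$.

If $c(m)>0$, then $S_m$ is infinite, so $m\in\CM^\red$. Conversely, let $m\in\CM^\red$. Then $\rho$ factors through a proper Levi subgroup $L$. Let $A$ be the connected center of $L$. For $\chi\in\Hom(\pi,A)$, consider the Zariski closure of $(\rho,\chi)(\pi)$ in $L\times A$.

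If this closure does not contain $1\times A$, then $\lambda\circ\chi$ comes from an algebraic character of $\ol{\rho(\pi)}$, for some non-trivial character $\lambda$ of $A$. This excludes only countably many proper subvarieties of $\Hom(\pi,A)$. For all other $\chi$, the closure of the image of $\rho\chi$ is the reductive group $\ol{\rho(\pi)}\cdot A$. Its centralizer lies in $L$ and contains $A$ in its center. So $c>0$ at these points, and $m$ is in their closure.

(b) In rank one the only proper Levi subgroup is $T$, so $\CM^\red=\CM_T$. This variety has dimension $4$. By Lemma~\ref{l:codim}(a), the singular locus of $\CM^\irr$ has dimension $\leq2$. It remains to see that $\CM$ is singular at a point $\rho$ with dense image in $T$.

The slice $N$ at $\rho$ is a local complete intersection of dimension $7$. Its tangent space $H^1(\pi,\fh)$ has dimension $8$. So, formally, $N$ is a hypersurface whose equation has no linear term. We can choose coordinates $t_1,\dots,t_4$ of weight $0$, $x_1,x_2$ of weight $1$, and $y_1,y_2$ of weight $-1$ for $T/Z\simeq\mathbb G_m$.

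The maximal ideal of the ring of invariants is generated by the eight functions $t_i$ and $x_ay_b$. Its square lies in the span of the $t_it_j$ modulo terms of order $\geq3$. Modulo such terms, the equation of $N$ imposes at most one linear relation. So the embedding dimension of $\CM$ at $\rho$ is at least $7$, whereas $\dim\CM=6$.
\end{proof}

\begin{cor}\label{c:match}
An isomorphism $\CM^0\to\CM'^0$ takes $\CM_T$ onto $\CM'_{T'}$. An isomorphism $\wt\CM\to\wt\CM'$ takes $\CM_T\times Z^\vee$ onto $\CM'_{T'}\times Z'^\vee$, and $\wt\CM^\red$ onto $\wt\CM'^{\red}$.
\end{cor}

\begin{proof}
A pair is exceptional exactly when its moduli space has dimension $6$. So the same case of Proposition~\ref{p:intrinsic} applies to both sides.
\end{proof}

\section{The Torelli theorems}\label{s:torelli}

\ssec{The polarization}

\sssec{}
Put $\mathsf H=H^1(X,\BZ)=H_1(J,\BZ)$, and let $\theta$ be its intersection form. The projection $J_T\to J\otimes\Lambda$ is a torsor under a vector space. It gives a $W$-equivariant isomorphism of Hodge structures
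$$H_1(J_T,\BZ)=\mathsf H\otimes\Lambda.$$

The representation $\Lambda_\BQ$ of $W$ is absolutely irreducible. Up to scalar it has one invariant bilinear form $b$, which is symmetric. So every $W$-invariant element of $H^2(J_T,\BQ)$ has the form $\eta\otimes b$, where $\eta$ is an alternating form on $\mathsf H_\BQ$.

\begin{prop}\label{p:polar}
The image of $\nu^*:H^2(\CM^0,\BQ)\to H^2(J_T,\BQ)$ is the line spanned by $\theta\otimes b$.
\end{prop}

\begin{proof}
Let $\eta\otimes b$ be in the image. Choose standard generators $a_i,b_i$ of $\pi$. The homomorphisms that kill all the $b_i$ form subvarieties $T^g\subset\Hom(\pi,T)$ and $H^g\subset\Hom(\pi,H)$. The map $T^g\to\CM^0$ factors through $H^g$, and $H^2(H^g,\BQ)=0$ because $H$ is semisimple. Hence $\eta$ vanishes on the Lagrangian subspace
$$\{u\in\mathsf H_\BQ\mid u(b_1)=\dots=u(b_g)=0\}.$$

The mapping class group surjects onto $Sp(\mathsf H)$, which acts transitively on rational Lagrangians. So $\eta$ vanishes on all of them. Thus $\theta(u,v)=0$ implies $\eta(u,v)=0$, and $\eta$ is a multiple of $\theta$.

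It remains to show that the image is non-zero. Let $\CN$ be an ample line bundle on $\CM^0$. Then $\nu^*\CN$ is ample and $W$-invariant. We have $\Pic(J_T)=\Pic(J\otimes\Lambda)$. If the rational Chern class of $\nu^*\CN$ were zero, it would be a $W$-invariant point of $\Pic^0(J\otimes\Lambda)$. Such a point is torsion, since $\sum_{w\in W}w$ kills $\Lambda$. Then $J_T$ would be quasi-affine, which contradicts $\CO(J_T)=\BC$.
\end{proof}

\ssec{Proof of Theorem~\ref{t:torelli}}

\sssec{Lifting the isomorphism}
Let $\varphi:\CM^0\to\CM'^0$ be an isomorphism. By Corollary~\ref{c:match} and Lemma~\ref{l:normalization}, it induces an isomorphism $J_T/W\to J'_{T'}/W'$.

The fixed locus of an element $w\ne1$ in $J_T$ has codimension $2g\cdot\on{rk}(1-w)\geq4$. So the smooth locus of $J_T/W$ is the quotient of the locus where $W$ acts freely. Its fundamental group is an extension of $W$ by $\mathsf H\otimes\Lambda$. Since $W$ acts faithfully on this lattice, the lattice consists precisely of the elements with finite conjugacy class.

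Our isomorphism therefore lifts to the corresponding finite covers of the smooth loci. By normalization, we get an isomorphism of varieties
$$f:J_T\to J'_{T'},\qquad \nu'\circ f=\varphi\circ\nu,$$
which is equivariant for an isomorphism $W\simeq W'$. By functoriality of mixed Hodge structures,
$$f_*:\mathsf H\otimes\Lambda\to\mathsf H'\otimes\Lambda'$$
is an equivariant isomorphism of Hodge structures.

\sssec{Separating the two factors}
The minimum over $w\neq1$ of the rank of $1-w$ on $\mathsf H\otimes\Lambda$ is $2g$. It is attained exactly by the reflections. So the two curves have the same genus, and $W\simeq W'$ preserves reflections. It also follows that $\Lambda_\BQ\simeq\Lambda'_\BQ$ as representations.

By Schur's lemma, $f_*=\phi\otimes\psi$ for linear isomorphisms $\phi:\mathsf H_\BQ\to\mathsf H'_\BQ$ and $\psi:\Lambda_\BQ\to\Lambda'_\BQ$, with $\psi$ equivariant. Rescale them so that the matrix of $\psi$ has coprime integer entries. Then $\phi$ is integral, because $\phi\otimes\psi$ is. Since $\det(\phi\otimes\psi)=\pm1$, both $\phi$ and $\psi$ are isomorphisms of lattices. Moreover, $\phi$ is a morphism of Hodge structures.

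\sssec{The curve}
By Proposition~\ref{p:polar}, $\phi^*\theta'=a\theta$ for some $a\in\BQ^\times$. Both forms are unimodular, so $a=\pm1$. Both are polarizations and $\phi$ respects the Hodge structures, so $a=1$. The classical Torelli theorem now gives $X\simeq X'$.

\sssec{The group}
The isomorphism $\psi:\Lambda\to\Lambda'$ matches the reflections of $W$ with those of $W'$. For a root $\alpha$ we have $1-s_\alpha=\alpha^\vee\otimes\alpha$ and $\langle\alpha,\alpha^\vee\rangle=2$. If $1-s_\alpha$ is not divisible by $2$ in $\End(\Lambda)$, then $\alpha$ and $\alpha^\vee$ are both primitive. In that case $s_\alpha$ determines them up to a common sign. If this holds for all roots, $\psi$ is an isomorphism of root data, and $H\simeq H'$.

Otherwise, each of $H$ and $H'$ has a root or a coroot that is divisible by $2$. If a root is divisible by $2$, all its Cartan integers $\langle\alpha,\beta^\vee\rangle$ are even. This forces it to be a long root in type $C_r$, $r\geq1$, and then the group is $Sp_{2r}$. Dually, a coroot divisible by $2$ occurs only for $SO_{2r+1}$. This proves the theorem. \qed

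\ssec{Proof of Theorem~\ref{t:main}}

\sssec{}
Condition (iii) clearly implies (i) and (ii). Assume (i) or (ii). Theorem~\ref{t:spectral} gives an isomorphism $\varphi:\wt\CM\to\wt\CM'$. By Corollary~\ref{c:match},
$$\varphi(\CM_T\times Z^\vee)=\CM'_{T'}\times Z'^\vee.$$
Counting connected components, we get $|Z|=|Z'|$. Passing to the components of $\wt\CM$ and $\wt\CM'$ that contain these loci, we get $\CM^0\simeq\CM'^0$.

Now apply Theorem~\ref{t:torelli}. The centers of $Sp_{2r}$ and $SO_{2r+1}$ have different orders, so $H\simeq H'$. Hence $X\simeq X'$ and $G\simeq G'$.

\sssec{}
Finally, let $\Phi:\bD\to\bD'$ be an equivalence. By Theorem~\ref{t:GLC}, the subcategory $\bD_{\Eis,!}$ is generated by the compact objects with support in $\wt\CM^\red$. By Theorem~\ref{t:spectral} and Corollary~\ref{c:match}, $\Phi$ takes it onto $\bD'_{\Eis,!}$. Passing to right orthogonals, we conclude that $\Phi(\bD_\cusp)=\bD'_\cusp$. \qed

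\appendix

\section{Proof of Lemma~\ref{l:codim}}\label{s:codim}

Estimates of this kind are standard; a version of part (b) for the reducible locus appears in \cite{GLC5}. We give the argument for completeness.

\ssec{Notation}
We work with $\Hom(\pi,H)$. For a $\pi$-module $V$, put $h^i(V)=\dim H^i(\pi,V)$. Then
$$h^2(V)=h^0(V^*),\qquad h^1(V)=(2g-2)\dim V+h^0(V)+h^2(V).$$

For a proper parabolic $P$ with Levi quotient $L$ and nilradical $\fn$, put $n=\dim\fn$ and $s=\dim Z(L)$. The number of simple roots outside $L$ is $s$, so $n\geq s\geq1$. If $r\geq2$, then $n\geq s+1$, because the Dynkin diagram is connected. An irreducible homomorphism $\pi\to L$ has $h^0(\fl)=h^2(\fl)=s$.

\ssec{Part (a)}

\sssec{}
A point of $\CM^\red$ is represented by an irreducible homomorphism to a proper Levi subgroup $L$. The conjugacy classes of these form a variety of dimension at most $h^1(\fl)=(2g-2)\dim L+2s$. Its image in $\CM$ thus has codimension at least $(4g-4)n-2s\geq2$.

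\sssec{}
At an irreducible $\rho$, the Luna slice is smooth with tangent space $H^1(\pi,\fh)$. Its non-good points are those fixed by some non-central element $\gamma$ of the finite centralizer of $\rho$. The fixed locus of $\gamma$ has codimension
$$h^1(\fh/\fh^\gamma)\geq(2g-2)\dim(\fh/\fh^\gamma)\geq4.$$
This gives the assertions about $\CR^\irr$ and $\CM^\irr$.

\ssec{Part (b)}
By part (a) and Theorem~\ref{t:HSS}, it suffices to consider an irreducible component $Y$ of the reducible locus that meets the smooth locus of $\Hom(\pi,H)$. For some proper parabolic $P$, the variety $Y$ is dominated by the conjugates of a family of homomorphisms $\pi\to P$ whose projections to $L$ are irreducible. Let $\rho$ be a general member of this family.

By generic smoothness, $\dim Y$ is at most the dimension of $Z^1(\pi,\fp)+B^1(\pi,\fh)$. The tangent space to $\Hom(\pi,H)$ at the smooth point $\rho$ is $Z^1(\pi,\fh)$. Therefore
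$$\on{codim}Y\geq\dim\on{coker}\big(H^1(\pi,\fp)\to H^1(\pi,\fh)\big)\geq h^1(\fh/\fp)-h^2(\fp).$$
Since $\fn^*\simeq\fh/\fp$, we have
$$h^2(\fp)=h^0(\fp^*)\leq s+h^0(\fh/\fp),\qquad h^1(\fh/\fp)\geq(2g-2)n+h^0(\fh/\fp).$$
So $\on{codim}Y\geq(2g-2)n-s$. This is at least $3$ if $r\geq2$ or $g\geq3$. \qed

\end{document}
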